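\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem*{teono}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{remno}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\sE}{\mathsf E}
\newcommand{\ut}{\underline t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ba}{\mathbf a}
\newcommand{\bC}{\mathbf C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
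\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Klingen Eisenstein series and trivial zeros]{Klingen Eisenstein series and trivial zeros of standard $p$-adic $L$-functions of finite slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the derivative formula of Greenberg and Benois at the trivial zero of the standard $p$-adic $L$-function of a Siegel cusp form, twisted by a Dirichlet character of order greater than two. The degree, the cohomological weight and the slope are arbitrary, and the zero may be crystalline or semi-stable. We assume that the refinement is regular and non-critical, and that the Selmer group vanishes, as in the definition of the $\ell$-invariant. The proof uses congruences between cusp forms and Klingen Eisenstein series of non-cohomological weight.
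\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A $p$-adic $L$-function has a trivial zero when its modified Euler factor at $p$ vanishes at a critical point. For elliptic curves, Mazur, Tate and Teitelbaum \cite{MTT} predicted that the complex $L$-value then reappears in the derivative, multiplied by an $\ell$-invariant. Greenberg and Stevens \cite{GS} proved this. The prediction was extended to ordinary Galois representations by Greenberg \cite{Gr} and to semi-stable ones by Benois \cite{Ben}. We study it for the standard $L$-functions of $\Sp(2n)$.

Let $p$ be an odd prime and $N\ge3$ an integer prime to $p$. We fix the following data.
\begin{itemize}
\item A cuspidal automorphic representation $\pi$ of $\Sp(2n,\mathbb A)$, of principal level $N$ away from $p$ and Iwahori level at $p$. We assume that $\pi_\infty$ is the holomorphic discrete series of weight $\ut=(t_1\ge\dots\ge t_n\ge n+1)$, and that the transfer of $\pi$ to $\GL(2n+1)$ is an isobaric sum of unitary cuspidal representations. Its Galois representation, of dimension $2n+1$, is denoted by $V$.
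\item A Dirichlet character $\phi$ modulo $N$ with $\phi(p)=1$, $\phi(-1)=(-1)^{n+1}$ and $\phi^2\ne1$.
\item A refinement $\alpha=(\alpha_1,\dots,\alpha_n)$, that is, an unramified character in the normalized Jacquet module of $\pi_p$. We assume that it is \emph{regular}: the numbers $1,\alpha_i^{\pm1}$ are distinct.
\end{itemize}
Put $x=(\pi,\alpha)$. The slope of $x$ is $h=\sum_i(t_i-i+\ord_p\alpha_i)$. We assume that $x$ is \emph{non-critical}, in the following sense.
\begin{itemize}
\item[(NC1)] The sum $D_\alpha\subset D_{\st}(V)$ of the $\varphi$-eigenspaces for $\alpha_1,\dots,\alpha_n$ is stable under monodromy and meets $\mathrm{Fil}^0$ trivially.
\item[(NC2)] The generalized eigenspace of $x$ in the nearly overconvergent cusp forms of weight $\ut$ (see \S\ref{sec:spaces}) consists of classical holomorphic cusp forms.
\end{itemize}
Both conditions hold if $h<\min\{t_n-n,\,2t_n-n(n+1)\}$, by Proposition \ref{prop:slope}.

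At critical integers $s\ge1$ the modified Euler factors of \cite{Coa} are, up to a power of $\sqrt{-1}$,
\begin{gather*}
E_\infty(s,x)=\Gamma_\C(s)\prod_{i=1}^n\Gamma_\C(s+t_i-i),\\
E_p(s,x)=(1-p^{s-1})E_p^*(s,x),\qquad E_p^*(s,x)=\frac1{1-p^{-s}}\prod_{i=1}^n\frac{1-\alpha_i^{-1}p^{s-1}}{1-\alpha_ip^{-s}}.
\end{gather*}
So there is always a trivial zero at $s=1$, which the functional equation matches with one at $s=0$. It is called semi-stable if some $\alpha_i$ equals $p^{-1}$, and crystalline otherwise. It is crystalline whenever $\pi_p$ is unramified.

The closest earlier result is due to Liu and Rosso \cite{LR}, who extended work of Rosso \cite{R2} in parallel weight. They prove the derivative formula for $\phi^2\neq1$ when the zero is semi-stable, the form is ordinary for a parabolic subgroup, and the weight map is \'etale. These conditions force $t_n=n+1$, which is where the method of \cite{GS} applies. For $n=1$ there are also the theorems of Rosso \cite{R1} for Steinberg forms and of Dasgupta \cite{Das} for the untwisted adjoint $L$-function of an ordinary form. Related near-central zeros are treated in \cite{Ben2,BH}, and ordinary Steinberg representations of $\GL(3)$ in \cite{BGW}.

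We first need a $p$-adic $L$-function in positive slope. Let $\Lambda$ be the ring of germs of analytic functions at $w=0$. Let $S$ be the finite free $\Lambda$-module of families of cusp forms of weight $\ut+w=(t_1+w,\dots,t_n+w)$, localized at $x$.

\begin{teono}[Theorem \ref{thm:Lp}]
There is a germ $\cL_x(w,s)$ of analytic function at $(0,1)$, with values in $S\otimes_\Lambda S$, such that
\[
\cL_x(w,s)=\sum_yE_\infty(s,y)\,E_p(s,y)\,L^{Np\infty}(s,y\times\phi)\cdot\Xi_y
\]
for all integers $0<s-1\le w$ with $w$ and $s-1$ sufficiently divisible. Here $y$ runs over the eigensystems in the fiber $S_w$, and $\Xi_y$ is a nonzero tensor independent of $s$.
\end{teono}

If the weight map is \'etale at $x$, there is only one $y$. Taking a Fourier coefficient then gives a scalar $p$-adic $L$-function, with the coefficient of $\Xi_y$ as inverse period. The interpolation points are Zariski dense, so they determine the germ. Our main result is the following.

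\begin{teono}[Theorem \ref{thm:main}]
Suppose that $H^1_f(\Q,V\otimes\phi)=0$, and let $\ell(V\otimes\phi,\alpha)$ be the Greenberg--Benois $\ell$-invariant. Then $\cL_x(0,1)=0$ and
\[
\frac{d}{ds}\cL_x(0,s)\Big|_{s=1}=\ell(V\otimes\phi,\alpha)\cdot E_\infty(1,x)\,E_p^*(1,x)\,L^{Np\infty}(1,\pi\times\phi)\cdot\Xi_x .
\]
In particular, the zero is simple if and only if $\ell(V\otimes\phi,\alpha)\ne0$.
\end{teono}

Compared with \cite{LR}, the theorem covers the crystalline zero, every slope and every $t_n\ge n+1$, and it does not assume \'etaleness. We work at $s=1$ because the missing Euler factors at $N$ cannot vanish there. Remark \ref{rem:left} explains the passage to $s=0$.

\begin{remno}
This is not the whole conjecture. We do not prove that the $\ell$-invariant is nonzero, and, as in \cite{LR}, we exclude $\phi^2=1$. The vanishing of $H^1_f$ is one of the hypotheses under which the conjecture is formulated in \cite{Gr,Ben}. In the semi-stable ordinary case \cite{LR} does not need it, and also allows a nebentypus at $p$. Our theorem therefore does not formally contain theirs.
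\end{remno}

The proof is modeled on the work of Dasgupta, Darmon and Pollack \cite{DDP} on the Gross--Stark conjecture. Their Eisenstein series of weight one is replaced by a Klingen Eisenstein series $\cG$ on $\Sp(2n+2)$ of weight $(\ut,n+1)$, whose constant term is the complex $L$-value. A Hecke operator $u$ at $p$ acts on $\cG$ by a Jordan block. The form $\frac12(u-1)\cG$ deforms in a family $\cE$ whose constant term is $\cL_x(w,1+w)$. Ordinary Klingen families with such constant terms were constructed by Liu \cite{L4}.

On the Galois side we use Ribet's method, in the form given by Bella\"iche and Chenevier \cite{BC}. It produces a Hecke operator that kills the families without constant term, acts on $\cG$ as $1-u$, and acts on $\cE$ as $-2w\ell$ to first order. Comparing these actions gives the formula. Since $\cL_x(w,1)=0$, it is enough to vary all the weights in parallel. This keeps the theory of families elementary, and it makes the relevant Hodge--Tate weights constant after a twist.

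\subsubsection*{Notation}
We identify $\overline\Q_p$ with $\C$, and let $F$ be a sufficiently large finite extension of $\Q_p$. Put $G_m=\Sp(2m)$, with symplectic basis $e_i,f_i$. Write $\mathbf m(g)=\diag(g,{}^tg^{-1})$ and $\beta[g]={}^tg\beta g$. The letter $l$ denotes a prime. The cyclotomic character $\chi$ has Hodge--Tate weight $1$, and $\chi^w=\exp(w\log_p\chi)$. We view $\phi$ as a Hecke character with $\phi_l(l)=\phi(l)$ for $l\nmid N$, and as a Galois character sending an arithmetic Frobenius at $l$ to $\phi(l)$. Local class field theory is normalized so that $\chi(z)=z|z|_p$. We take $\log_pp=0$.

\section{Families of Siegel modular forms of finite slope}

\subsection{The spaces of overconvergent forms}\label{sec:spaces}
We use Coleman's construction \cite{Col} of families by powers of a lift of the Hasse invariant. See \cite{MT} for Siegel varieties, and \cite{AIP} for canonical subgroups and the correspondences at $p$.

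Fix a form $\sE$ of degree $n+1$, level one and scalar weight $e$, which lifts a power of the Hasse invariant. We take $e>n+1$ divisible by $4(p-1)$. In degree $n$ we use the image of $\sE$ under the Siegel operator. The $q$-expansions of $\sE$ are congruent to $1$ modulo $p$.

Consider the compactified Siegel variety of degree $m\in\{n,n+1\}$ and level $\Gamma(N)\cap\Iw$. For small rational $v\ge0$, let $X_{\Iw}(v)$ be the locus where $|\sE|\ge p^{-v}$ and the Lagrangian subgroup is the canonical one. It is open and closed in $\{|\sE|\ge p^{-v}\}$, and finite \'etale over the corresponding locus $X(v)$ of level $\Gamma(N)$.

Nearly holomorphic forms are sections of an automorphic bundle over the affine bundle of Lagrangian splittings of the Hodge filtration \cite[\S2]{L2}. The coefficients of their $q$-expansions are polynomials in $Y=(4\pi\,\mathrm{Im}\,z)^{-1}$. Up to sign, $Y$ is the coordinate centered at the unit root splitting. Let $\|\cdot\|_v$ be the supremum norm on the bundle of balls of radius $p$ over $X_{\Iw}(v)$. By the $q$-expansion principle, $\|\cdot\|_0$ is the Gauss norm of the expansion in $q$ and $pY$.

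In degree $n+1$, a cusp of rank one defines a line in $\mathbb F_p^{2n+2}$, up to the Borel subgroup. Its \emph{type} is the least $i$ such that the line lies in the span of the first $i$ of the vectors $e_1,\dots,e_{n+1},f_{n+1},\dots,f_1$. Only the types $i\le n+1$ meet $X_{\Iw}(v)$.

We define three Banach spaces by completing, for $\|\cdot\|_v$, spaces of quotients $f/\sE^K$ with $K\ge0$ and $f$ classical.
\begin{itemize}
\item For $\cN$, take $f$ nearly holomorphic and cuspidal, of degree $n$ and weight $\ut+eK$.
\item For $\cS\subset\cN$, take $f$ holomorphic in addition.
\item For $\cM$, take $f$ holomorphic of degree $n+1$ and weight $(\ut,n+1)+eK$, vanishing along the strata of rank at least two and along the strata of rank one and type at most $n$.
\end{itemize}
The last condition is the one defining the space $\mathcal V^{SP,1,\flat}$ of \cite[\S1.7]{LR}. On the minimal compactification, $\{|\sE|\ge p^{-v}\}$ is a Weierstrass domain in the affine variety $\{\sE\neq0\}$, so algebraic sections of a coherent sheaf are dense in analytic ones. Hence a form of bounded degree in $Y$ lies in one of these spaces as soon as it has the required properties over $X_{\Iw}(v)$.

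We use the spherical Hecke operators away from $Np$, and the operators $U_1,\dots,U_m$ at $p$ normalized as in \cite[\S2.3]{LR}. In weight $(k_1,\dots,k_m)$ the eigenvalue of $U_i$ on a refinement $(a_1,\dots,a_m)$ is $\prod_{j\le i}p^{k_j-j}a_j$. The operator $U=U_m$ replaces the coefficient $a(\beta,Y)$ by $a(p^2\beta,p^2Y)$.

The operator $U$ is compact for small $v>0$. Indeed, its correspondence maps $X_{\Iw}(2v)$ into $X_{\Iw}(v)$. Its isogenies act on de Rham cohomology by integral matrices $\left(\begin{smallmatrix}a&b\\0&p^2\,{}^ta^{-1}\end{smallmatrix}\right)$ with $|a^{-1}|\le p^{O(v)}$. They act on splittings by $Y\mapsto a^{-1}(p^2Y\,{}^ta^{-1}-b)$, which sends the ball of radius $p^{3/2}$ into that of radius $p$. The correspondences $U_i$ preserve $X_{\Iw}(v)$ and have $|a^{-1}|\le p^{1+O(v)}$, so they send the ball of radius $p$ into that of radius $p^{3/2}$. Thus $U_iU$ is defined, and $U_i$ acts on the finite slope part.

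A family over a small disc around $w=0$ is an analytic function $f(w)$ with values in one of these Banach spaces. It stands for $f(w)\sE^{w/e}$, and the Hecke operators are twisted accordingly. Slope decompositions exist after shrinking the disc, and they do not depend on $v$. The ring $\Lambda$ is a henselian discrete valuation ring. So each eigensystem of finite slope at $w=0$ cuts out a finite free $\Lambda$-module $B$, which is the image of a projector $\pr$.

We spread finite $\Lambda$-modules over a disc, which we shrink freely. A \emph{good weight} is an element of $e\Z_{>0}$ in that disc. Good weights are as large as we wish.

\begin{lemma}\label{lem:class}
For good $w$, the fiber $B_w$ consists of classical forms of the kind used to define the Banach space.
\end{lemma}
\begin{proof}
We adapt an argument of Hida \cite{Hi}. By density, there are classical forms $f_i$ such that the $\pr(f_i/\sE^K)$ are a basis of $B_0$, and hence of $B$. For good $w$ the forms $f_i\sE^{w/e-K}$ are classical. The finite-dimensional Hecke module that they generate is stable under $\pr$.
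\end{proof}

Let $S$ be the module attached to $x$ and $\cS$. By (NC2) and Nakayama's lemma, it is also the module attached to $x$ and $\cN$.

\subsection{A criterion for analytic interpolation}
Powers of differential operators on nearly overconvergent forms are interpolated in \cite{GPR,GHH}. For our purposes two direct estimates suffice.

\begin{lemma}\label{lem:growth}
Fix a degree and a congruence subgroup. There is a constant $C$ such that every holomorphic form $f$ of this level and of scalar weight $k\ge1$, with $p$-integral $q$-expansion, has supremum norm at most $C^k$ on the whole compactified Siegel variety.
\end{lemma}
\begin{proof}
This is an inequality of Izumi type. We have $|f|\le1$ on a fixed polyannulus in the $q$-coordinates. Blow up and apply de Jong's theorem. We obtain a projective strictly semi-stable alteration, over which the Hodge bundle extends, with a special component $Z_1$ whose generic point lies over that polyannulus. Let $r_i$ be the order of $f$ along the special component $Z_i$, so that $r_1\ge0$. Let $H$ be ample and $d$ the relative dimension. The horizontal part of $\mathrm{div}f$ has nonnegative intersection with $Z_i\cdot H^{d-1}$. This gives
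\[
\sum_{j\ne i}(r_j-r_i)\,(Z_i\cdot Z_j\cdot H^{d-1})\le O(k).
\]
The intersection numbers are positive for adjacent components and zero otherwise, and the special fiber is connected. Starting at a component where $r_i$ is minimal and passing to neighbors, we get $r_j-\min r_i=O(k)$ for all $j$. Hence $\min r_i\ge-O(k)$.
\end{proof}

The Maass--Shimura operators are given by finitely many derivations on a frame bundle, and these are bounded on quasi-compact domains. Suppose we apply $O(K)$ of them to such an $f$ of weight $O(K)$, restrict to a product of Siegel varieties, apply a fixed Hecke operator and divide by $\sE^{O(K)}$. The result then has norm $\|\cdot\|_{v_0}\le C^{K+1}$, for a fixed $v_0>0$ and a new constant $C$.

Let $\mathscr I$ be the set of functions $\mathbb N^d\to\mathcal O_F$ whose $\mu$-th Mahler coefficient is divisible by $p^{|\mu|}$ for every $\mu$. It is a ring, closed under uniform limits. It contains $\mu\mapsto a^{\mu_i}$ for $a\equiv1\bmod p$, and every polynomial of degree at most $r$ with values in $p^r\mathcal O_F$. It also contains the coefficients of the $q$-expansion of $\sE^{-\mu_i}$.

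\begin{prop}\label{prop:interp}
Let $f_\mu$, for $\mu\in\mathbb N^d$, lie in the completed tensor product of two of the spaces $\cN,\cS,\cM$. Suppose that $\|f_\mu\|_{v_0}\le C^{|\mu|+1}$. Suppose also that, up to one constant factor, all coefficients of $f_\mu$ in $q$ and $pY$ belong to $\mathscr I$. Then for small $v>0$ the map $\mu\mapsto f_\mu$ extends to a locally analytic function on $\Z_p^d$.
\end{prop}
\begin{proof}
Locally on $X(v_0)$ a function has a Katz expansion $\sum b_i\sE^{-i}$, and its norm on $X(v)$ is $\max|b_i|p^{iv}$. The logarithm of this norm is convex in $v$, and the same holds on a product. Sections over $X_{\Iw}(v_0)$ locally form a direct summand of a free module over $X(v_0)$. It follows that
\[
\|f\|_v\le C_v\|f\|_0^{1-v/v_0}\|f\|_{v_0}^{v/v_0}.
\]
The $\mu$-th Mahler coefficient of our family has norm $O(p^{-|\mu|})$ at $0$ and $O(C^{|\mu|})$ at $v_0$. So its norm is $O(p^{-|\mu|/2})$ for small $v$, and Amice's criterion applies.
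\end{proof}

\subsection{Induced representations at $p$}
Let $P\subset G_{n+1}$ be the stabilizer of the line spanned by $e_{n+1}$. Let $\tau$ be an irreducible representation of $G_n(\Q_p)$. Consider the normalized induction $\Pi=\Ind_P(\mathrm{unr}_z\otimes\tau)$, where $\mathrm{unr}_z(p)=z$.

We identify Iwahori-fixed vectors with the unramified part of the normalized Jacquet module \cite{Cas}. Let $X_i$ be the action of $p$ placed in the $i$-th coordinate of the torus. Square brackets denote generalized eigenspaces for the $X_i$. The Iwahori orbits on $P\backslash G_{n+1}$ are indexed by the types. Let $\Pi^\flat\subset\Pi^{\Iw}$ consist of the functions vanishing on the orbits of type at most $n$.

\begin{lemma}\label{lem:local}
The space $\Pi^\flat$ is stable under the $X_i$. Evaluation at the identity, $\mathrm{ev}:\Pi^\flat\to\tau^{\Iw}$, commutes with $X_1,\dots,X_n$ and sends $X_{n+1}$ to $z$. Let $a=(a_1,\dots,a_n)$ be regular, and suppose $z\ne a_i^{\pm1}$ for all $i$. Then $\Pi[a,z]\subset\Pi^\flat$, and $\mathrm{ev}$ maps $\Pi[a,z]$ onto $\tau[a]$. Moreover:
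\begin{enumerate}
\item If $z^2\ne1$, this map is bijective.
\item If $z=1$, then on $\Pi[a,1]$ we have $X_i=a_i$ for $i\le n$, $(X_{n+1}-1)^2=0$, and $\ker(\mathrm{ev})=\ker(X_{n+1}-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter $\Pi$ by vanishing on the first $i-1$ Bruhat cells of the projective space $P\backslash G_{n+1}$. An Iwahori-fixed function lies in the $i$-th step exactly when it vanishes on the orbits of type less than $i$. The $U_j$ are integrals over subsets of the Borel subgroup, so they preserve the filtration.

By the geometric lemma, the Jacquet module of the $i$-th graded piece is that of $\tau$ with one entry inserted. The entry is $z$ in position $i$ if $i\le n+1$, and $z^{-1}$ in position $2n+3-i$ otherwise. For $i=n+1$ the projection is integration over the cell. For a function in $\Pi^\flat$ the integrand is supported on the integral points of the cell and is constant there, so the projection is $\mathrm{ev}$. Only $i=n+1$, and $i=n+2$ when $z^2=1$, contribute to $\Pi[a,z]$. This proves everything except (2).

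For (2), take the Jacquet module with Levi subgroup $\GL(1)^n\times\SL(2)$. By the geometric lemma its $a$-part is $\tau[a]\otimes\Ind^{\SL(2)}1$, where $\dim\tau[a]\le1$. The representation $\Ind^{\SL(2)}1$ is irreducible. By Frobenius reciprocity its two-dimensional Jacquet module is a nontrivial Jordan block. So the kernel of $X_{n+1}-1$ equals its image, which is the kernel of $\mathrm{ev}$.
\end{proof}

\subsection{The Siegel operator at the Eisenstein point}
Consider the eigensystem of weight $(\ut,n+1)$ whose Satake parameters at $l\nmid Np$ are those of $\pi_l$ together with $\phi(l)^{\pm1}$, and whose refinement is $(\alpha,1)$. Let $M$ be the $\Lambda$-module that it cuts out in $\cM$. Let $(A,\fm)$ be the local $\Lambda$-algebra generated by the Hecke operators on $M$. Put
\[
\ba_i=p^{i-t_i}U_i/U_{i-1}\quad(1\le i\le n),\qquad \ba_{n+1}=u=U_{n+1}/U_n,
\]
with $U_0=1$. Then $\ba_i\equiv\alpha_i$ and $u\equiv1$ modulo $\fm$. A \emph{good point} is an eigensystem $y$ in $M_w$ with $w$ good. Its refinement $(p^{-w}\ba_i(y))_i$ is regular.

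By Lemma \ref{lem:class}, $M_w$ is spanned by cusp forms and by convergent Klingen Eisenstein series. The latter are induced from $\psi|\cdot|^w\otimes\tau$, with $\psi$ a character modulo $N$ and $\tau$ cuspidal; we say that they have \emph{character} $\psi$. They have a Satake parameter of absolute value $l^w$, whereas those of a unitary representation are at most $l^{n+1}$. So no good point is both cuspidal and Eisenstein. The refinements being regular, $A$ acts semisimply on $M_w$. Hence $A$ is reduced.

For $f\in\cM$ and $g\in G_{n+1}(\Z/N)$, apply the Siegel operator $z_{n+1,n+1}\to i\infty$ to the translate of $f$ by $g$. Then project to the part where $\GL(1)\subset P$ acts through $\phi$. This defines a continuous map
\[
\Phi:\cM\longrightarrow\{\text{functions }G_{n+1}(\Z/N)\to\cS\},
\]
which does not depend on $w$. We write $\Phi_1$ for its value at $g=1$.

On a classical form, $\Phi$ takes the $\phi$-part of the constant term along $P$ and applies $\mathrm{ev}$ at $p$. By Lemma \ref{lem:local} and density, $\Phi$ is Hecke equivariant in families: it adjoins the Satake parameters $(\phi(l)l^{-w})^{\pm1}$, commutes with $U_1,\dots,U_n$, and sends $U_{n+1}$ to $U_n$. In particular it commutes with $\pr$, it maps $M$ to functions with values in $S$, and $\Phi\circ u=\Phi$ on $M$.

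Put $M'=\ker(\Phi|_M)$. For every $w$ in the disc,
\begin{equation}\label{eq:ker}
\ker(\Phi|_{M_w})\text{ is the image of }M'.
\end{equation}
To see this, extend an element of the kernel to a constant family and apply $\pr$.

Now let $f$ be a holomorphic section of weight $(\ut,n+1)$ and tame level $N$ in $\Ind_P(\phi\otimes\tau)$. Here $\tau$ is cuspidal and has the Satake parameters of $\pi$ outside $Np$. Suppose that $f$ lies in $\Pi[\alpha,1]$ at $p$. The inducing datum is unitary. So the Eisenstein series $E(f)$ is defined, and $f\mapsto E(f)$ is an intertwining map \cite{MW}. In particular $E(f)$ is holomorphic. Let $\Eis$ be the span of these series.

\begin{prop}\label{prop:Eis}
The space $\Eis$ is contained in $M_0$, and has the following properties.
\begin{enumerate}
\item The spherical operators and $\ba_1,\dots,\ba_n$ act on it by scalars, and $(u-1)^2$ kills it.
\item $\Phi$ and $u-1$ have the same kernel on it.
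\item $\Phi(\Eis)=\Phi(M_0)\ne0$.
\end{enumerate}
\end{prop}
\begin{proof}
The constant term of $E(f)$ along $P$ is $f+f'$, where $f'\in\Ind_P(\phi^{-1}\otimes\tau)$ is the image of $f$ under the intertwining operator. Both terms lie in $\Pi[\alpha,1]\subset\Pi^\flat$ at $p$. Hence $E(f)\in M_0$. Since $\phi\ne\phi^{-1}$, the map $f\mapsto E(f)$ is injective and $\Phi E(f)=\mathrm{ev}(f)$. Now (1) and (2) follow from Lemma \ref{lem:local}.

An element of $\Phi(M_0)$ is a $P(\Z/N)$-equivariant function with values in $S_0$. By (NC2) these values are classical cusp forms. By the surjectivity in Lemma \ref{lem:local}, every such function is a sum of functions $\mathrm{ev}(f)$. This gives (3).
\end{proof}

\section{$p$-adic $L$-functions}

\subsection{The Siegel Eisenstein series}
Let $k=n+1+\kappa$ with $\kappa\in e\Z_{\ge0}$. We form Siegel Eisenstein series of weight $k$ and character $\phi$ on $G_{2n+1}$ and on $G_{2n}\subset G_{2n+1}$. The sections are spherical at all primes not dividing $N$, including $p$.

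At $l\mid N$ we take on $G_{2n}$ the volume section of \cite[\S2.4]{LR}. It is a flat section, supported on one double coset for the Siegel parabolic and the principal congruence subgroup. On $G_{2n+1}$ we take the flat section that extends it and is supported on the double coset of the same element. Put
\[
\Omega_m(k)=\frac{(-2\pi i)^{mk}}{2^{m(m-1)/2}\Gamma_m(k)},\qquad d^N(k)=L^N(k,\phi)\prod_{i=1}^nL^N(2k-2i,\phi^2),
\]
where $\Gamma_m$ is the Siegel gamma function. Multiply both series by $4^{nk}d^N(k)/\Omega_{2n+1}(k)$. Call the results $\bE_k$ in degree $2n+1$ and $\bE_k'$ in degree $2n$.

For $\kappa>0$ the series converge, and the Siegel operator sends $\bE_k$ to $\bE'_k$. For $\kappa=0$ the series $\bE_k$ is evaluated on the unitary axis, so it is defined and holomorphic. Its constant term along the stabilizer of $e_{2n+1}$ is then a sum of two Siegel Eisenstein series of degree $2n$ \cite{KR}. The group $\GL(1)$ acts on them by $\phi|\cdot|^{k}$ and $\phi^{-1}|\cdot|^{k}$. These characters are distinct, so neither term has a pole. The first term is $\bE'_k$.

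For $g\in\GL(2n+1,\Q_p)$, let $a_k(\beta,g)$ be the $\beta$-th coefficient of the right translate of $\bE_k$ by $\mathbf m(g)$. Put $\sigma_\kappa(b)=\sum_{i=0}^{\ord_pb}p^{i\kappa}$ for $0\ne b\in\Z_p$, and $\sigma_\kappa(0)=1$.

\begin{prop}\label{prop:Fourier}
Let $\beta\ge0$ have rank $2n$ or $2n+1$. There are numbers $c_\kappa(\beta)\in F$ such that
\[
a_k(\beta,g)=|\det g|_p^k\,c_\kappa(\beta)\,\sigma_\kappa(b)
\]
whenever $\beta[g]$ is $\Z_p$-equivalent to the sum of $n$ hyperbolic planes and $\langle b\rangle$, with $b\in\Z_p$. Put $c^*_\kappa=c_\kappa$ in rank $2n+1$ and $c_\kappa^*=(1-p^\kappa)c_\kappa$ in rank $2n$. Then $\mu\mapsto c^*_{e\mu}(\beta)$ belongs to $\mathscr I$.
\end{prop}
\begin{proof}
We use the formulae of \cite[\S\S13--14]{Sh1}. In degree $m$, a nondegenerate coefficient of the unnormalized series is $\Omega_m(k)\det(\beta)^{k-(m+1)/2}$ times a product of local Whittaker integrals. For $l\mid N$ the integral is a polynomial in $l^{-k}$ with coefficients in $\Z[1/l,\phi,\zeta_N]$. For $l\nmid N$ it is the inverse of the Euler factor of $d^N(k)$, times an integral polynomial in $\phi(l)l^{-k}$ which is $1$ for almost all $l$. If $m=2n$ there is also the factor $L_l(k-n,\phi\lambda_\beta)$, where $\lambda_\beta$ is the quadratic character of discriminant $(-1)^n\det2\beta$. Translation by $\mathbf m(g)$ replaces $\beta$ by $\beta[g]$ in the integral at $p$, and multiplies it by $|\det g|_p^{m+1-k}$.

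Let $\beta$ have rank $2n+1$. Splitting off the hyperbolic planes in the local density shows that the polynomial at $p$ is $\sum_{i\le\ord_p b}p^{-i\kappa}$. The formula follows. The number $c_\kappa(\beta)$ is $4^{nk}(\det\beta\,|\det\beta|_p)^\kappa$ times the polynomials at $l\ne p$, and this lies in $\mathscr I$.

Let $\beta$ have rank $2n$. We may take $\beta=\diag(\beta',0)$, at the cost of translating the flat sections at $N$. By the Iwasawa decomposition we may take $g=\left(\begin{smallmatrix}g'&0\\ *&g''\end{smallmatrix}\right)$. The coefficient is $|g''|_p^k$ times a coefficient of the constant term. Since $\beta'[g']$ is unimodular and hyperbolic, both its class and $|\det g'|_p$ are determined by $\beta$. This proves the formula, also when $\kappa=0$ and the constant term has two parts.

For $\kappa>0$, let $\eta$ be the primitive character attached to $\phi\lambda_{\beta'}$. It is odd, its conductor $f$ is prime to $p$, and $\eta(p)=1$. Writing $\mathfrak g(\eta)$ for the Gauss sum, the functional equation gives
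\[
\frac{\Omega_{2n}(k)}{\Omega_{2n+1}(k)}L(1+\kappa,\eta)=\frac{(2i)^n\mathfrak g(\eta)}{2f^{\kappa+1}}L(-\kappa,\eta^{-1}).
\]
So $c^*_\kappa(\beta)$ is the product of the following: a unit constant, the $\kappa$-th power of a unit of $\Z_p$, integral polynomials in the $l^{-\kappa}$ for $l\neq p$, and $(1-p^\kappa)L(-\kappa,\eta^{-1})$. The last factor is a Kubota--Leopoldt function. It belongs to $\mathscr I$ and vanishes at $\kappa=0$, as does $c_0^*(\beta)$.
\end{proof}

For $m=2n$ or $2n+1$, write $\beta=\left(\begin{smallmatrix}\beta_1&\beta_0\\{}^t\beta_0&\beta_2\end{smallmatrix}\right)$ with $\beta_1$ of size $n$. Let $\Sigma\subset\Sym(m,\Z_p)$ be the set where $\beta_1\equiv0\bmod p^2$ and the $n$ leading principal minors of $\beta_0$ are units. On $\Sigma$ the upper left block of size $2n$ is unimodular and hyperbolic. Following \cite{BS}, let $f^\Sigma$ be the twist of $f$ that keeps only the coefficients indexed by $\Sigma$. It is a combination of unipotent translates of $f$ at $p$.

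We restrict these twists to $G_n\times G_{m-n}$. If $\beta\in\Sigma$ is positive semi-definite, then $\beta_1>0$ and the radical of $\beta_2$ is killed by $\beta_0$. So $\beta_2>0$, or else $m=2n+1$ and the radical is a line of type $n+1$. The restrictions therefore satisfy the vanishing conditions of \S\ref{sec:spaces} over $X_{\Iw}(v)$.

They are invariant under the Iwahori subgroups of the Siegel Levi factors, under the integral upper unipotent matrices, and under the lower ones congruent to $1$ modulo $p^4$. So $U^2\otimes U^2$ brings them to Iwahori level. On such forms $\pr$ will mean $U^{-2}\,\pr\,U^2$ in each variable.

\subsection{The standard $p$-adic $L$-function}
For a partition $\underline\lambda$ of length at most $n$, let $Q_{\underline\lambda}(\beta)$ be the matrix of the Schur functor of $\underline\lambda$ applied to $2\beta_0$. For any polynomial $Q$, let $Q(\fp^+)$ be the associated Maass--Shimura operator in weight $k$ \cite{Sh2}. Taylor expansion in the bounded domain gives
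\begin{equation}\label{eq:MS}
Q(\fp^+)q^\beta=q^\beta\,Q(\beta+\partial_\zeta)\Big[\det(1+Y\zeta)^{-k}\exp\big(-\mathrm{tr}\,\beta\zeta Y\zeta(1+Y\zeta)^{-1}\big)\Big]_{\zeta=0}.
\end{equation}
For $w,\kappa\in e\Z$ with $0\le\kappa\le w$, and $s=k-n=1+\kappa$, define
\[
\cL_x^*(w,s)=(\pr\otimes\pr)\Big(Q_{\ut+w-k}(\fp^+)\,\bE_k'^{\,\Sigma}\Big)\Big|_{G_n\times G_n},\qquad\cL_x(w,s)=(1-p^{s-1})\cL^*_x(w,s).
\]

\begin{thm}\label{thm:Lp}
The function $\cL_x(w,s)$ extends analytically to a neighborhood of $(0,1)$, with values in $S\otimes_\Lambda S$, and $\cL_x(w,1)=0$. Suppose that $w$ is good and $s>1$, or that $(w,s)=(0,1)$. Then
\begin{equation}\label{eq:interp}
\cL^*_x(w,s)=\sum_yE_\infty(s,y)\,E^*_p(s,y)\,L^{Np\infty}(s,y\times\phi)\cdot\Xi_y,
\end{equation}
where $y$ runs over the eigensystems in $S_w$, and $\Xi_y\in S_w[y]^{\otimes2}$ is nonzero and independent of $s$.
\end{thm}
\begin{proof}
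Write $\kappa=e\mu_1$ and $w=e(\mu_1+\mu_2)$. Let $f_\mu$ be the form defining $\cL_x$ before projection, transformed by $U^2\otimes U^2$ and divided by $(\sE\otimes\sE)^{w/e}$. We apply Proposition \ref{prop:interp}. The bound at $v_0$ follows from Proposition \ref{prop:Fourier}, Lemma \ref{lem:growth} and the comment after that lemma.

We have $Q_{\ut+w-k}=Q_{\ut-n-1}\cdot\det(2\beta_0)^{e\mu_2}$. In the bracket of \eqref{eq:MS}, the part of degree $i$ in $Y$ has degree at most $2i$ in $\zeta$ and at most $i$ in $k$. So for $\beta\in\Sigma$ the coefficient of a monomial of degree $i$ in $Y$ is $\det(2\beta_0)^{e\mu_2}$ times a polynomial in $\mu$ of degree at most $3i$. This polynomial takes integral values, because the Maass--Shimura operators preserve integrality. Applying $U^2\otimes U^2$ and passing to the variable $pY$ multiplies it by $p^{3i}$, which puts it in $\mathscr I$. Together with Proposition \ref{prop:Fourier}, this verifies the second hypothesis. Applying $\pr\otimes\pr$ gives the analytic function. It vanishes on $s=1$ by definition and density.

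To prove \eqref{eq:interp} we use the doubling identity \cite[\S2.2]{LR}. It says that the restricted Eisenstein series, multiplied by $d^{Np}(k)$, acts on a cuspidal representation $\tau$ as $L^{Np\infty}(s,\tau\times\phi)$ times local operators at the places dividing $Np\infty$.

At $l\mid N$ the operator is a nonzero constant independent of $s$ \cite[\S2.4]{LR}. At infinity, \cite[Theorem 2.4.1]{L3} (recalled in \cite[\S2.7]{LR}) gives
\[
\pi^{2nk}\,\Gamma_{2n}(k)^{-1}\prod_i\Gamma_\C(s+t_i+w-i),
\]
up to a nonzero factor depending only on $w$. Multiplication by $4^{nk}/\Omega_{2n+1}(k)$ turns this into $E_\infty(s,y)$, up to a constant.

At $p$, the twist of the spherical section is supported on the big cell, because $\Sigma$ consists of nondegenerate matrices. Its Whittaker integrals are $d_p(k)^{-1}(1-p^{-s})^{-1}\mathbf 1_\Sigma(\beta)$. So it is $d_p(k)^{-1}(1-p^{-s})^{-1}$ times the section used in \cite{LR} for the Borel subgroup. By the unfolding in \cite[\S2.8]{LR}, which does not use ordinarity, the operator attached to the latter section is a nonzero constant times
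\begin{equation}\label{eq:GJ}
J_+\circ\int_{\GL(n,\Q_p)}\Psi(g)\,|\det g|_p^{s-1}\,\tau_p(\mathbf m(g))\,dg\circ J_-.
\end{equation}
Here $J_+$ averages over a compact open subgroup of the unipotent radical of the Siegel parabolic, and $J_-$ over the integral points of the opposite radical. The Fourier transform of $\Psi$ is the characteristic function of the integral matrices with unit leading principal minors.

The projector for $y$ factors through the quotient of the Jacquet module given by the refinement $a$ of $y$. On that quotient, \eqref{eq:GJ} is a Godement--Jacquet integral for the principal series of $\GL(n)$ with parameters $a$. By the local functional equation it equals
\[
\prod_i\frac{1-a_i^{-1}p^{s-1}}{1-a_ip^{-s}}
\]
times the dual integral. The dual integral is over a compact open subset of $\GL(n,\Z_p)$, so it does not depend on $s$.

It remains to see that this constant operator survives the two projections. The projector in the other variable selects the $a$-line among the vectors fixed by the opposite Iwahori subgroup. The dual integral is over the product of the upper unipotent subgroup of $\GL(n,\Z_p)$ and the lower Iwahori subgroup. So on these vectors it induces a positive multiple of the identity of the Jacquet module. Hence $\Xi_y\neq0$.
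\end{proof}

\subsection{The Klingen Eisenstein family}
We now take $\kappa=w$, so that $Q=Q_{\ut-n-1}$ is fixed, and work in degree $2n+1$. We replace $Q(\fp^+)$ by a holomorphic operator of the kind studied in \cite{Ib}.

For real $k>n$, the generalized Verma module of scalar weight $k$ is irreducible and unitary \cite{Wa}. It is the polynomial ring in the entries of $\beta$. The vectors killed by the lowering operators of $G_n\times G_{n+1}$ form the orthogonal complement of the ideal $(\beta_1,\beta_2)$. So there is a unique $\widetilde Q_k\equiv Q\bmod(\beta_1,\beta_2)$ killed by these operators. It is the unique solution of a linear system that depends polynomially on $k$. It is therefore rational in $k$, with no pole at $k=n+1$.

The restriction of $\widetilde Q_k(\fp^+)\bE_k^\Sigma$ to $G_n\times G_{n+1}$ is holomorphic. By \eqref{eq:MS}, it is obtained by multiplying the $\beta$-th coefficient by $\widetilde Q_k(\beta)$. For $w$ good or zero, let $\cG_w\in S_w\otimes M_w$ be its image under $\pr\otimes\pr$. We let $A$ and $\Phi$ act on the second factor.

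\begin{prop}\label{prop:Klingen}
\begin{enumerate}
\item For good $w$, the form $\cG_w$ is a Klingen Eisenstein series of character $\phi$ in the second variable. For $w=0$ it lies in $S_0\otimes\Eis$.
\item There is a family $\cE\in S\otimes_\Lambda M$ with $\cE_w=(1+p^w)^{-1}(u-p^{2w})\cG_w$ for $w$ good or zero.
\item We have $\Phi_1\cG_0=\cL_x^*(0,1)$ and $\Phi_1\cE=\cL_x(w,1+w)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By the pullback formula \cite{Ga,Sh2}, integrating the restricted series against a cusp form in the first variable gives a Klingen Eisenstein series of character $\phi$. This is an identity of meromorphic functions of the complex parameter. The inducing section is the $\phi$-part of the constant term, so it has no pole at $w=0$. Now apply the projectors.

(2) By Proposition \ref{prop:Fourier}, the coefficient of $\bE_k^\Sigma$ at $(\beta,g)$ is $|\det g|_p^k\,c_w(\beta)\,\varsigma(\beta[g])$. Here $\varsigma(\beta)=\mathbf 1_\Sigma(\beta)\sigma_w(\det\beta)$. The operators $U_n$ and $U_{n+1}$ of $G_{n+1}$ commute with the differential operator. Put
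\[
g_*=\diag(1_n,p1_{n+1}),\qquad g_r=\diag\Big(1_n,\begin{pmatrix}p1_n&r\\0&1\end{pmatrix}\Big)\quad\text{for }r\in\Z^n/p\Z^n .
\]
Both operators discard the indices for which $\beta_2$ is not integral, and both have the normalizing factor $p^{\sum(t_i-n-1)}$. Apart from this, $U_{n+1}$ replaces $\varsigma(\beta)$ by $\varsigma(\beta[g_*])$, and $U_n$ replaces it by $\sum_r\varsigma(\beta[g_r])$.

Suppose that $\beta_2$ is integral, and write $\beta_0=(B,b)$ with $B$ square. The off-diagonal blocks of $\beta[g_*]$ and $\beta[g_r]$ are $(pB,pb)$ and $(pB,Br+b)$. So $\beta[g_r]\in\Sigma$ for exactly one $r$ if $\beta[g_*]\in\Sigma$, and for no $r$ otherwise. Also $\det\beta[g_*]=p^2\det\beta[g_r]$. Now
\[
\sigma_w(p^2d)-p^{2w}\sigma_w(d)=\begin{cases}1+p^w&d\ne0,\\1-p^{2w}&d=0.\end{cases}
\]
Hence $(1+p^w)^{-1}(U_{n+1}-p^{2w}U_n)\bE_k^\Sigma$ is a fixed constant times $\sum c_w^*(\beta)q^\beta$, over a set of indices that does not depend on $w$. Clear the denominator of $\widetilde Q_k$. Then Proposition \ref{prop:Fourier}, Lemma \ref{lem:growth} and Proposition \ref{prop:interp} give an analytic family. Apply $\pr\otimes\pr$ and $U_n^{-1}$ to obtain $\cE$.

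(3) Let $\widetilde Q'_k$ be the component of $\widetilde Q_k$ of weight zero for the last diagonal entry of $\GL(n+1)$. It involves only the upper left block of size $2n$, and the other components vanish when the last row of $\beta$ is zero. So $\Phi_1\cG_w$ is the projection of the restriction of $\widetilde Q'_k(\fp^+)\bE_k'^{\,\Sigma}$. It differs from $\cL^*_x(w,1+w)$ by a sum of images of raising operators of $G_n\times G_n$. Such a sum is orthogonal to holomorphic cusp forms, and both forms lie in $S_w\otimes S_w$. Hence $\Phi_1\cG_w=\cL_x^*(w,1+w)$. Since $\Phi\circ u=\Phi$, we get $\Phi_1\cE_w=(1-p^w)\cL_x^*(w,1+w)$.
\end{proof}

\section{The derivative at the trivial zero}

\subsection{The $\ell$-invariant}
We use the following known facts \cite{Ar,Xu,CH,BC2,Ca}. Let $\tau$ be cuspidal on $G_m$, holomorphic of weight $k_1\ge\dots\ge k_m\ge m+1$, with a refinement $(a_i)$. It has a semisimple orthogonal Galois representation of dimension $2m+1$. At unramified primes the Frobenius eigenvalues are $1$, the Satake parameters and their inverses. At $p$ the representation is semi-stable, with Hodge--Tate weights $0,\pm(k_i-i)$ and $\varphi$-eigenvalues $1,a_i^{\pm1}$. For our $\pi$, the local Weil--Deligne representations are pure of weight zero.

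The Hodge--Tate weights of $V$ are distinct. So $V=V_0\oplus\dots\oplus V_r$ with distinct absolutely irreducible summands. Let $V_0$ be the one with weight $0$. It is self-dual of odd dimension, so it also carries the $\varphi$-eigenvalue $1$. No $V_j$ equals $\phi^{\pm1}$, since $\phi^2\ne1$.

By purity and regularity, two $\varphi$-eigenvalues of ratio $p$ are always linked by monodromy. So (NC1) implies
\begin{equation}\label{eq:mono}
\alpha_i/p\notin\{1,\alpha_1^{-1},\dots,\alpha_n^{-1}\}.
\end{equation}

Let $\cR$ be the Robba ring, $\mathsf t$ Fontaine's element, and $D(\cdot)$ the functor of $(\varphi,\Gamma)$-modules. Let $D^+\subset D(V)$ be the saturated submodule attached to $D_\alpha$, and $D^\perp$ its orthogonal complement. By (NC1), the weights of $D^+$ are positive and those of $D(V)/D^\perp$ are negative. Moreover $D^\perp/D^+\cong\cR$. As $\phi$ is trivial on $G_{\Q_p}$, we may put
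\[
\Sel=\ker\big(H^1(G_{\Q,Np},V\otimes\phi)\to H^1(D(V)/D^\perp)\big).
\]
Since $H^0(D(V)/D^\perp)=0$, there is a map
\begin{equation}\label{eq:loc}
\Sel\to H^1(D^\perp)\to H^1(\cR)=\Hom_{\mathrm{cont}}(\Q_p^\times,F).
\end{equation}

From now until \S\ref{sec:compl} we assume that $H^1_f(\Q,V\otimes\phi)=0$. A class whose image under \eqref{eq:loc} is a multiple of $\ord_p$ is de Rham, because $D^+$ has positive weights. By purity we have $H^1_g=H^1_f$ at $p$ and $H^1=H^1_f$ at $l\mid N$. So such a class is zero. Thus \eqref{eq:loc} is injective, and its image is at most a line. The image is nonzero, as the proof of Proposition \ref{prop:xi} will show. We define $\ell=\ell(V\otimes\phi,\alpha)$ by requiring the image to be spanned by
\[
\log_p-\,\ell\cdot\ord_p .
\]
This is the invariant of \cite{Gr} and \cite[\S2.1]{Ben}. The sign is the one for which the annihilator of a Tate period $q$ gives $\log_pq/\ord_pq$.

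\subsection{Galois representations over the Hecke algebra}
Each good point $y$ of $A$ has an orthogonal Galois representation $\rho_y$ of dimension $2n+3$, with the properties at $p$ listed above. For a Klingen series of character $\psi$ it is $\rho_\tau\oplus\psi^{-1}\chi^w\oplus\psi\chi^{-w}$. By \cite[Proposition 7.1.1]{Ch} the traces interpolate to a pseudocharacter $T:G_{\Q,Np}\to A$. It lifts the multiplicity free representation $V\oplus\phi\oplus\phi^{-1}$.

For each irreducible component $\cC$ of $A$, choose a finite extension $K_\cC$ of its function field over which $T$ is the trace of a direct sum $\rho_\cC$ of absolutely irreducible representations. Let $A_\cC$ be the valuation ring of $K_\cC$, and $L_\cC\subset\rho_\cC$ a direct sum of stable lattices. These spread out over a smooth affinoid curve, on which $L_\cC$ specializes to $\rho_y$ at the good points.

Let $\rho'_\cC$ be the summand of $\rho_\cC$ whose reduction contains $\phi^{-1}$. We say that $\cC$ is \emph{Eisenstein of sign} $\pm$ if $\rho'_\cC=\phi^{-1}\chi^{\pm w}$.

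\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item If $\dim\rho'_\cC=1$, then $\cC$ is Eisenstein and $u=1$ on $\cC$.
\item An element of $A$ that vanishes on the components of sign $+$ kills $\cE$.
\item An element of $A$ that vanishes on all the other components kills $M'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A character of $G_{\Q,Np}$ lifting $\phi^{-1}$ has the form $\phi^{-1}\chi^{z}$, with $z$ in the maximal ideal of $A_\cC$. At a good point, $z(y)$ is a Hodge--Tate weight of $\rho_y$ that is $p$-adically small. So it is $0$ or $\pm w$. It is not $0$, for then $\rho_y$ would contain $\phi\oplus\phi^{-1}$ and have the weight $0$ twice. Hence $z=\pm w$. Now $p^{-w}$ is a $\varphi$-eigenvalue of $\rho_y$. Comparing valuations, it equals $p^{-w}\ba_i(y)$ for some $i$. Since no $\alpha_i$ equals $1$, we have $i=n+1$.

(2) If infinitely many good points of $\cC$ are Klingen of character $\phi$, then $\rho_\cC$ contains $\phi^{-1}\chi^w$ by density. After shrinking the disc, all such points therefore lie on components of sign $+$. Apply Proposition \ref{prop:Klingen}.

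(3) A good point $y$ on a component of sign $+$ has a Satake parameter of absolute value $l^w$. So its eigenforms are Klingen series. Their character is $\phi$, because the weight $w$ occurs only once in $\rho_y$. By Lemma \ref{lem:local}(1), $\Phi$ is injective on them. So $y$ does not occur in $M'_w$, and $M'$ is supported on the other components.
\end{proof}

\subsection{The local structure at $p$}
Let $R=A[G_{\Q,Np}]/\ker T$. It is a finite $A$-algebra that acts faithfully on $\bigoplus L_\cC$. Its simple modules are $\phi^{\pm1}$ and the $V_j$. The map $g\mapsto g^{-1}$ induces an anti-involution $r\mapsto r^*$. So the dual of an $R$-module of finite length is again an $R$-module.

Let $\delta:G_{\Q_p}\to A^\times$ be the character which equals $\chi^w$ on inertia and has $\delta(p)=u$.

\begin{prop}\label{prop:core}
On $R$-modules $L$ of finite length there are exact subfunctors $D^+(L)\subset D^\perp(L)$ of $D(L)$ with the following properties.
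\begin{enumerate}
\item On $V$ they are $D^+$ and $D^\perp$. On $\phi^{\pm1}$ they are $0$ and $D(\phi^{\pm1})$.
\item $D^\perp(L)/D^+(L)=D(\bC(L))$ for a unipotent representation $\bC(L)$ of $G_{\Q_p}$, and $\bC(L^*)=\bC(L)^*$.
\item The representation $\bC(\rho_\cC)=\big(\varprojlim\bC(L_\cC/w^j)\big)[1/w]$ has $\delta^{-1}$ as a quotient.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: periods.} We use Kisin's idea of continuing periods along a family, with a length count as in \cite[\S3]{BC}. At a good point, $\rho_y\chi^{-w}$ is semi-stable, has weights at most $t_1-1$, and has the $\varphi$-eigenvalues $\ba_1(y),\dots,\ba_{n+1}(y)$. Fix $i\le n+1$, and consider the family of $(\varphi,\Gamma)$-modules
\[
\mathsf t^{1-t_1}D(L_\cC\chi^{-w})\otimes\cR_{\log}^{\le2n+2}\otimes\mathrm{unr}(\ba_i^{-1}),
\]
where $\cR_{\log}^{\le d}$ denotes the polynomials of degree at most $d$ in the logarithm. By Berger's description of $D_{\st}$, its fiber has nonzero $H^0$ at every good point. Its cohomology is a perfect complex compatible with base change \cite[\S4.4]{KPX}. So its $H^0$ has positive rank over $A_\cC$. Moreover $H^0/w^j$ embeds in the part of $D_{\st}((L_\cC/w^j)\chi^{-w})$ where $\varphi=\ba_i$.

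For $i\le n$, let $F_i(L)$ be the generalized $\alpha_i$-eigenspace of $\varphi$ on $D_{\st}(L\chi^{-w})$. This functor is left exact. So $\dim F_i(L)$ is at most the sum of the dimensions for the simple constituents of $L$, and equality passes to subquotients. Now $\alpha_i$ is a simple eigenvalue for $V\oplus\phi\oplus\phi^{-1}$. So the periods above show that equality holds for $L_\cC/w^j$. By faithfulness and the Artin--Rees lemma, every $L$ is a subquotient of a sum of such modules. Hence $F_i$ is exact.

\emph{Step 2: the functor $D^+$.} By \eqref{eq:mono}, $\bigoplus_{i\le n}F_i(L)$ is stable under monodromy. It defines a submodule of $D(L\chi^{-w})[1/\mathsf t]$. Twist back and intersect with $D(L)$ to get $D^+(L)$. This functor is left exact, and it is exact after inverting $\mathsf t$.

We prove exactness by induction on the length. Let $0\to L_1\to L\to L_2\to0$ be exact, and put $D_1=D(L_1)/D^+(L_1)$. The cokernel of $D^+(L)\to D^+(L_2)$ is a quotient of some $D^+(L_2)/\mathsf t^j$. Comparing a lift to $D(L)$ with a lift to $D^+(L)[1/\mathsf t]$ embeds this cokernel in $\mathsf t^{-j}D_1/D_1$. By induction, the Sen weights of $D^+(L_2)$ are positive and those of $D_1$ are at most $0$. So the Lie algebra of $\Gamma$ acts on the cokernel with eigenvalues that are both positive and negative. The cokernel is therefore zero.

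\emph{Step 3: the functor $\bC$.} Let $D^\perp(L)$ be the annihilator of $D^+(L^*)$. It is exact. The map $D^+(L)\to D^+(L^*)^*$ vanishes, because after inverting $\mathsf t$ the constituents of the two sides have parameters $\alpha_i$ and $\alpha_i^{-1}$. So $D^+(L)\subset D^\perp(L)$. The quotient is a successive extension of copies of $\cR$, and is therefore \'etale. This proves (1) and (2).

For (3), take a nonzero period for $\ba_{n+1}=u$. Modulo $w^j$, the eigenvalue $1$ does not occur in $D_{\st}$ of the twists of $D^+$ or of $D/D^\perp$. So the period gives a nonzero compatible system in $D_{\st}(\bC(L_\cC/w^j)\chi^{-w})^{\varphi=u}$. For a unipotent representation, $D_{\st}$ is that of the inertia invariants, with $\varphi$ corresponding to geometric Frobenius. Hence $\delta$ embeds in $\bC(\rho_\cC)$. Since $\rho_\cC$ is self-dual, (3) follows.
\end{proof}

\subsection{A Hecke operator that computes the $\ell$-invariant}
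We now replace $\Lambda$, and all finite $\Lambda$-modules, by their completions.

\begin{prop}\label{prop:xi}
There are $\xi\in A$ and $\tilde\ell\in\ell+\fm$ such that
\[
\xi M'=0,\qquad\xi\cE=-2w\tilde\ell\,\cE,\qquad\xi=1-u\ \text{ on }\Eis .
\]
\end{prop}
\begin{proof}
By \cite[\S1.4]{BC}, $R$ is a generalized matrix algebra. Choose orthogonal primitive idempotents $\epsilon_-,\epsilon_0,\epsilon_+$ belonging to $\phi^{-1},V_0,\phi$. We choose them before completing, which is possible over a henselian ring. Put $R_{ij}=\epsilon_iR\epsilon_j$, so that $R_{ii}=A\epsilon_i$.

Let $\cP=R\epsilon_-$ be the projective cover of $\phi^{-1}$. Let $\cP'\subset\cP$ be generated by the images of the primitive idempotents of all the other simple modules. Then $\cP/\cP'=A/I$ for an ideal $I$, and the Galois group acts on it by a character $\vartheta$. By \cite[Proposition 1.5.1]{BC}, $I$ is the smallest ideal modulo which a character lifting $\phi^{-1}$ splits off from $T$, and that character is $\vartheta$.

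We have $\cP'\ne0$. Otherwise $u=1$ in $A$ by Lemma \ref{lem:comp}(1), which contradicts Proposition \ref{prop:Eis}.

\emph{Step 1: extensions.} Let $0\to V_j\to L\to\phi^{-1}\to0$ be an extension of $R$-modules. By Proposition \ref{prop:core}, its class lies in $\Sel$, and its image under \eqref{eq:loc} is the class of $\bC(L)$. The map \eqref{eq:loc} is injective and kills the summands with $j\ne0$. So $\Ext^1_R(\phi^{-1},V_j)$ is zero for $j\ne0$, and has dimension at most one for $j=0$.

Next, $\Ext_R^1(\phi^{-1},\phi)=0$. Indeed, at a good point $\epsilon_-$ has rank one, and $g-g^{-1}$ is skew for a symmetric form. So $\epsilon_-^*(g-g^{-1})\epsilon_-=0$ there, and by density this holds in $R$. On an extension of $\phi^{-1}$ by $\phi$ the determinant is trivial, so $*$ acts as the adjugate. The identity then says that twice the off-diagonal entry of every $g$ is zero.

The radical of $\cP$ is $\fm\cP+\cP'$. For a simple module $L\ne\phi^{-1}$ with primitive idempotent $\epsilon_L$ we have $\epsilon_L\cP=\epsilon_L\cP'$, and therefore $\Hom_R(\cP',L)=\Ext^1_R(\phi^{-1},L)$. By construction $\phi^{-1}$ is not a quotient of $\cP'$. Since $\cP'\ne0$, its largest semisimple quotient is $V_0$. In particular there is a nonsplit extension $L$ of $\phi^{-1}$ by $V_0$, and $\Sel\neq0$.

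It follows that $\cP'$ is a quotient of $R\epsilon_0$. So $R_{0-}$ is a cyclic $A$-module and $R_{+-}=R_{+0}R_{0-}$. Applying $*$ shows that $R_{+0}$ is cyclic too.

\emph{Step 2: the local action.} The functor $\bC$ is exact and $A$-linear, so it is the tensor product with a projective right $R$-module. It has dimension one on $\phi^{-1},V_0,\phi$ and vanishes on the other simple modules. Hence it is isomorphic to the functor of multiplication by $\epsilon=\epsilon_-+\epsilon_0+\epsilon_+$. The group $G_{\Q_p}$ acts through a homomorphism $g\mapsto(m_{ij}(g))$ to $(\epsilon R\epsilon)^\times$. We extend $\bC$ to finitely generated modules by passing to the limit. Applying it to $\cP/\cP'$ gives $m_{--}\equiv\vartheta\bmod I$.

Apply $\bC$ to the nonsplit extension $L$. We find that $g\mapsto m_{0-}(g)\bmod\fm R_{0-}$ is a nonzero multiple of $\log_p-\ell\ord_p$. Choose $\gamma,\sigma\in G_{\Q_p}$ corresponding to $1+p$ and $p$. Then $b=m_{0-}(\gamma)$ generates $R_{0-}$. Applying $\bC$ to $L^*$ shows that $b'=m_{+0}(\gamma)$ generates $R_{+0}$. Therefore
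\[
\bC(\cP)=A\epsilon_-\oplus Ab\oplus Ab'b.
\]
For $g\in\{\gamma,\sigma\}$ write $m_{0-}(g)=c(g)b$ and $m_{+-}(g)=d(g)b'b$, with
\[
c(\gamma)=1,\qquad c(\sigma)\equiv-\ell/\log_p(1+p)\bmod\fm.
\]
Put $\iota=m_{-0}(\gamma)b\in I$ and $\eta=\delta^{-1}(\gamma)-m_{00}(\gamma)\in\fm$. Define
\[
j(g)=\delta^{-1}(g)-m_{--}(g)+d(g)\iota,\qquad
\xi=j(\sigma)-\frac{c(\sigma)+d(\sigma)\eta}{1+d(\gamma)\eta}\,j(\gamma).
\]

\emph{Step 3: the components that are not Eisenstein.} On such a component $\cP\otimes K_\cC=\rho'_\cC$ has dimension greater than one, by Lemma \ref{lem:comp}(1). So $\cP'\otimes K_\cC\ne0$, and the reduction of $\rho'_\cC$ contains $V_0$. The same holds for its dual. By multiplicity one $\rho'_\cC$ is self-dual, and its reduction contains $\phi$ as well. Thus $\bC(\cP)\otimes K_\cC=\bC(\rho_\cC)$.

By Proposition \ref{prop:core}(3), there is a nonzero $A$-linear map $\bC(\cP)\to K_\cC$ that transforms by $\delta^{-1}$. Let $z_0,z_1,z_2$ be the images of $\epsilon_-,b,b'b$. The equation $\gamma b=\iota\epsilon_-+m_{00}(\gamma)b+b'b$ gives $z_2=\eta z_1-\iota z_0$. The equation for $g\epsilon_-$ then gives
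\[
j(g)z_0=(c(g)+d(g)\eta)\,z_1\qquad\text{for }g=\gamma,\sigma .
\]
For $g=\gamma$ the coefficient of $z_1$ is a unit. So $z_0\neq0$, since otherwise all the $z_i$ would vanish. Eliminating $z_1$ shows that $\xi=0$ on $\cC$.

\emph{Step 4: the Eisenstein components.} On a component of sign $\pm$ we have $I=0$ and $u=1$, so $j(g)=\chi^{-w}(g)-\chi^{\pm w}(g)$. For the sign $-$ this vanishes. With Step 3 and Lemma \ref{lem:comp}(3), we get $\xi M'=0$. For the sign $+$ we have $j(\sigma)=0$ and $j(\gamma)=-2w\log_p(1+p)(1+O(w))$. So $\xi=-2w\tilde\ell$ on all these components, for a single $\tilde\ell\in\ell+\fm$. Lemma \ref{lem:comp}(2) gives the second assertion.

Finally, $\Eis$ is killed by $w$, and $T$ acts on it through its reduction. Modulo the annihilator of $\Eis$ we therefore have $I=0$ and $\vartheta=\phi^{-1}$. Hence $j(\gamma)=0$ and $\xi=u^{-1}-1$ there. This equals $1-u$, because $(u-1)^2$ kills $\Eis$.
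\end{proof}

\subsection{The derivative formula}

\begin{thm}\label{thm:main}
Let $x=(\pi,\alpha)$ and $\phi$ be as in the introduction, with $x$ regular and non-critical. Suppose that $H^1_f(\Q,V\otimes\phi)=0$. Then
\[
\frac{d}{ds}\cL_x(0,s)\Big|_{s=1}=\ell(V\otimes\phi,\alpha)\cdot E_\infty(1,x)\,E_p^*(1,x)\,L^{Np\infty}(1,\pi\times\phi)\cdot\Xi_x .
\]
All the factors on the right other than the $\ell$-invariant are finite and nonzero.
\end{thm}
\begin{proof}
By Proposition \ref{prop:Klingen} we have $\cE_0=\frac12(u-1)\cG_0$, so $\Phi\cE_0=0$. By \eqref{eq:ker} we can write
\[
\cE=\cE'+wH,\qquad\cE'\in S\otimes M',\quad H\in S\otimes M .
\]
Apply $\xi$ and divide by $w$. This gives $\xi H=-2\tilde\ell\,\cE$. By Proposition \ref{prop:Eis}(1), $\fm$ kills $\cE_0$. So at $w=0$ we get
\[
\xi H_0=-2\ell\,\cE_0=(1-u)\,\ell\,\cG_0 .
\]
By Proposition \ref{prop:Eis}(3), there is $H'\in S_0\otimes\Eis$ with $\Phi H'=\Phi H_0$. By \eqref{eq:ker}, $\xi$ kills $H'-H_0$. Hence $\xi H_0=(1-u)H'$, and $u-1$ kills $H'-\ell\,\cG_0$. Proposition \ref{prop:Eis}(2) now gives $\Phi H_0=\ell\,\Phi\cG_0$.

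Take the value at $g=1$ and use Proposition \ref{prop:Klingen}(3). We obtain
\[
\frac{d}{dw}\cL_x(w,1+w)\Big|_{w=0}=\ell\cdot\cL_x^*(0,1).
\]
Since $\cL_x(w,1)=0$, the left side is the derivative in $s$. The right side is given by \eqref{eq:interp}.

The factor $E_p^*(1,x)$ is finite and nonzero by regularity and \eqref{eq:mono}. The value $L^{Np\infty}(1,\pi\times\phi)$ is nonzero by the theorem of Jacquet and Shalika. It is finite because $\phi^{-1}$ is not a summand of the transfer of $\pi$.
\end{proof}

\subsection{Complements}\label{sec:compl}
In the next proposition we do not assume (NC1), (NC2) or the vanishing of $H^1_f$.

\begin{prop}\label{prop:slope}
A regular refinement of slope $h<\min\{t_n-n,\,2t_n-n(n+1)\}$ is non-critical.
\end{prop}
\begin{proof}
Apply the construction of periods in Step 1 of Proposition \ref{prop:core} to a cuspidal family of degree $n$ through $x$. It gives a period for $\ba_i$ with nonzero reduction. Suppose that monodromy does not kill the $\alpha_i$-line of $D_{\st}(V)$. Then it does not kill this period, so $\ba_i(y)/p$ is a $\varphi$-eigenvalue of $\rho_y\chi^{-w}$ at the good points. Comparing valuations, it is some $\ba_j(y)$. Hence $\alpha_i/p=\alpha_j$, and $D_\alpha$ is stable under monodromy.

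If $D_\alpha$ met $\mathrm{Fil}^0$, the sum of its Hodge--Tate weights would be at most $\sum_{i<n}(t_i-i)$. Weak admissibility would then give $h\ge t_n-n$. This proves (NC1).

The generalized eigenspace in $\cN$ has bounded degree in $Y$, since it is spanned by projections of finitely many forms of bounded degree. Suppose that this degree is $d\ge1$. The leading terms give an overconvergent cuspidal eigenform with the Satake parameters of $\pi$. It has a dominant weight $\ut'$ with $\sum t_i'=\sum t_i-2d$, and its slope is $h-2d\ge0$. Deform it in weight $\ut'+w$ by Lemma \ref{lem:class}. Continuity of the Sen polynomial gives $\{\pm(t_i'-i)\}=\{\pm(t_i-i)\}$. As $\ut'\ne\ut$, at least one sign changes. So $h\ge2d\ge2(t_n-n)$, a contradiction.

The eigenspace is thus holomorphic. Up to an operator of finite order, $U$ is the square of the Siegel operator $U_p$ of $\mathrm{GSp}(2n)$. Overconvergent forms of $U_p$-slope less than $t_n-n(n+1)/2$ are classical \cite{BPS}, \cite[\S7.1]{AIP}. Finally, a non-cuspidal eigenform of weight $\ut$ has a Satake parameter of absolute value $l^{t_n-n}$, and $\pi$ has none. This proves (NC2).
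\end{proof}

\begin{rem}\label{rem:left}
Suppose that the weight map is \'etale at $x$, and let $y$ be the point of weight $\ut+w$. Local gamma factors do not depend on monodromy. So $\gamma_N(w,s)=\prod_{l\mid N}\gamma_l(s,y\times\phi)$ is a rational function of the $l^{-s}$ whose coefficients are analytic in $w$. By the complex functional equation, $\gamma_N^{-1}\cL_x(w,s)$ interpolates the modified values of $L^{Np\infty}(1-s,y\times\phi^{-1})$. These are the values used in \cite{LR}. If no Euler factor at $N$ has a pole at $0$, then $\gamma_N$ is a unit at $(0,1)$. Theorem \ref{thm:main} then also gives the derivative formula for the zero to the left of the center, whether it is crystalline or semi-stable.
\end{rem}

\begin{rem}
The hypothesis $\phi^2\ne1$ is essential to this proof. It separates the two constant terms of the Klingen series at $w=0$, and it makes $V\oplus\phi\oplus\phi^{-1}$ multiplicity free. When $\phi^2=1$, the two constant terms can cancel.
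\end{rem}

\end{document}
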